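\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of Kuroda's Class Number Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}
Let $K/k$ be a Galois extension of number fields whose group
$\{1,\sigma,\tau,\sigma\tau\}$ is the four-group $V_4$, and let
$k_1$, $k_2$, $k_3$ be the fixed fields of $\sigma$, $\tau$,
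$\sigma\tau$. The letter $F$ stands for any of these five fields,
$E_F$ for its unit group and $h_F$ for its class number; a subscript
$k_i$ is shortened to $i$. We write $N$ for the norm of $K/k$ and
$N_i$ for that of $k_i/k$. Kuroda's formula expresses $h_K$ in terms
of the other four class numbers and the unit index
$q(K) = (E_K : E_1E_2E_3)$.

The first case of the formula is due to Dirichlet. Brauer \cite{Bra}
and Kuroda \cite{Kur} obtained general class number relations from
zeta functions; on this route one must convert a quotient of
regulators into a unit index while keeping track of roots of unity.
Walter \cite{Wal} did so for elementary abelian extensions, but his
result can fail when $K$ contains the $8$th roots of unity (see
\cite{Lem}). De Smit \cite{dS1} proved a general unit index formula for
homomorphisms of permutation modules and used it to extend Kuroda's
formula to $S$-class numbers; Bartel \cite{Bar} treats regulator
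quotients by means of regulator constants.

The correct formula for all $V_4$-extensions was established by
Lemmermeyer \cite{Lem}, who extended the algebraic method of Kubota
\cite{Kub1,Kub2}. He studies the map
$\Cl(k_1)\times\Cl(k_2)\times\Cl(k_3) \to \Cl(K)$, finding its
cokernel from genus theory and its kernel from ambiguous ideal classes
and a long chain of unit indices. Brauer's relations have also been
proved algebraically, by de Smit \cite{dS2} with cohomological class
field theory and by Caputo \cite{Cap} with the Tate sequence of Ritter
and Weiss.

The proof below determines neither this kernel nor this cokernel. We
regard $h_Kh_k^2/h_1h_2h_3$ as an Euler characteristic and invert
enough primes to make all five class groups trivial. What remains is
one index of $S$-units, and a four-term exact sequence gives its
value. Genus fields, ambiguous classes and regulators do not occur,
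and roots of unity need no separate treatment. The plan is modelled
on the classical computation of the Herbrand quotient of the idele
class group \cite[Ch.~VII, \S 8]{CF}; for the use of kernel--cokernel
quotients in class number relations see \cite{dS1}.

Sections \ref{S1} and \ref{S2} contain the whole proof. Section
\ref{S3} is a supplement for readers who prefer zeta functions to class
field theory: it shows that our two elementary propositions also
shorten the analytic proof.

\section{The Formula}\label{S1}
A {\em system} $A$ consists of five abelian groups $A_F$ and
homomorphisms $A_k \to A_i \to A_K$ whose composite is independent
of $i$. It gives rise to a complex
$$ 1 \lra A_k \times A_k \overset{\alpha}{\lra}
   A_1 \times A_2 \times A_3 \overset{\mu}{\lra} A_K \lra 1, $$
where $\alpha(a,b) = (a,b,(ab)^{-1})$ and
$\mu(a_1,a_2,a_3) = a_1a_2a_3$. If its homology is finite, we put
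$$ \chi(A) = \frac{\#\ker\alpha \cdot \#\cok\mu}{(\ker\mu : \im\alpha)}. $$
For an exact sequence of systems $1 \to A' \to A \to A'' \to 1$, the
long homology sequence shows that $\chi(A) = \chi(A')\chi(A'')$, all
three terms being defined as soon as two are. For finite groups we have
$\chi(A) = \#A_K (\#A_k)^2/\prod \#A_i$. In particular,
$$ \chi(\Cl) = h_Kh_k^2/h_1h_2h_3. $$

For a place $\fp$ of $k$, let $n_\fp$ be its local degree in $K/k$,
and let $I_F(\fp)$ be the free abelian group on the places of $F$
above $\fp$. These groups form a system $I(\fp)$ under the usual maps
$\fP \mapsto \prod_{\fQ \mid \fP} \fQ^{e(\fQ|\fP)}$. At infinite
places, the ramification index $e$ is the local degree and the residue
degree $f$ is $1$.

Now fix a finite set $S$ of places of $k$ so large that
\begin{itemize}
\item $S$ contains the infinite places and those ramified in $K/k$;
\item for each $F$, the prime ideals above $S$ generate $\Cl(F)$;
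\item $K$ is generated over $k$ by the square roots of two $S$-units
      of $k$.
\end{itemize}
Let $U_F$ be the group of elements of $F^\times$ that are units at all
places not above $S$. Sending an element to its principal ideal gives
an exact sequence of systems
$$ 1 \lra E \lra U \lra \prod_{\fp \in S,\ \fp \nmid \infty} I(\fp)
     \lra \Cl \lra 1. $$
The three propositions below show that $\chi$ is defined on each term,
and so
\begin{equation}\label{Emain}
  \chi(\Cl) = \frac{\chi(E)}{\chi(U)}
      \prod_{\fp \in S,\ \fp \nmid \infty} \chi(I(\fp)).
\end{equation}
Put $v = 1$ if $K = k(\sqrt{\eps},\sqrt{\eta}\,)$ for some
$\eps,\eta \in E_k$, and $v = 0$ if not.

\begin{prop}\label{P1}
We have $\chi(E) = 2^{-v}q(K)$ and
$\chi(U) = \frac12 (U_K : U_1U_2U_3)$.
\end{prop}

\begin{prop}\label{P2}
For every place $\fp$ of $k$ we have $\chi(I(\fp)) = 2/n_\fp$.
\end{prop}

\begin{prop}\label{P3}
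We have $(U_K : U_1U_2U_3) = 4 \prod_{\fp \in S} (2/n_\fp)$.
\end{prop}

When these values are inserted into (\ref{Emain}), the finite places
cancel:
$$ \frac{h_Kh_k^2}{h_1h_2h_3}
   = 2^{-v-1} q(K) \prod_{\fp \mid \infty} \frac{n_\fp}{2}. $$
If $E_k$ has rank $\kappa$, then $k$ has $\kappa+1$ infinite places.
The ramified ones contribute $1$ to the product and the others
contribute $\frac12$. This gives

\begin{thm}\label{T1}
Let $K/k$ be any $V_4$-extension of number fields, $\kappa$ the
$\Z$-rank of $E_k$, and $d$ the number of infinite places of $k$
that ramify in $K$. Then
$$ h_K = 2^{d-\kappa-2-v}\, q(K)\, h_1h_2h_3/h_k^2. $$
\end{thm}

\section{The proofs}\label{S2}
We begin with two identities that hold in $K^\times$ as well as in
$I_K(\fp)$. The first is
\begin{equation}\label{Esq}
  x^2 = x^{1+\sigma} \cdot x^{1+\tau} \cdot (x^{-\sigma})^{1+\sigma\tau}.
\end{equation}
For the second, suppose that $a_1a_2a_3 = 1$, where $a_i$ comes from
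$k_i$. Applying $1+\sigma$ gives
\begin{equation}\label{Erel}
  a_1^2 \cdot N_2a_2 \cdot N_3a_3 = 1.
\end{equation}
Thus $a_1^2$ comes from $k$, and by symmetry so do $a_2^2$ and $a_3^2$.
Both identities are used in \cite{Lem}, where the factor $2^v$ arises
from essentially the following argument.

\subsection*{Proof of Proposition \ref{P1}}
Let $A$ be $E$ or $U$. Then $\alpha$ is injective, and
$\cok\mu = A_K/A_1A_2A_3$ is finite, being finitely generated and
killed by $2$ according to (\ref{Esq}).

Let $(a_1,a_2,a_3) \in \ker\mu$. If one entry lies in $k$, then all
do: for instance, $a_1 \in k$ implies
$a_2 = (a_1a_3)^{-1} \in k_2 \cap k_3 = k$. By (\ref{Erel}), the map
$(a_1,a_2,a_3) \mapsto a_1^{1-\tau}$ therefore embeds
$\ker\mu/\im\alpha$ into $\{\pm 1\}$. A triple outside $\im\alpha$
has $K = k(a_1,a_2)$ with $a_1^2, a_2^2 \in A_k$. Conversely, if
$K = k(\sqrt a,\sqrt b\,)$ with $a,b \in A_k$, then $\sqrt a$,
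$\sqrt b$ and $(\sqrt a\sqrt b\,)^{-1}$, suitably ordered, form such a
triple. Hence $(\ker\mu:\im\alpha)$ equals $2^v$ for $A = E$, and $2$
for $A = U$. \qed

\subsection*{Proof of Proposition \ref{P2}}
Write $n_\fp = ef$, so that $e \in \{1,2,4\}$ and $f \in \{1,2\}$.
We regard the groups $I_F = I_F(\fp)$ as subgroups of $I_K$. Since
$\alpha$ is injective, it suffices to show that $\#\cok\mu = 2/f$ and
$(\ker\mu:\im\alpha) = e$.

Let $\fP \mid \fp$ be a place of $K$. The group $I_1I_2I_3$ contains
the norms $\fP^{1+\sigma}$, $\fP^{1+\tau}$, $\fP^{1+\sigma\tau}$, and
by (\ref{Esq}) it contains $\fP^2$. So $\cok\mu$ is generated by $\fP$
and has order at most $2$. If $f=2$, the decomposition group has an
element outside the inertia group; $\fP$ is inert over its fixed field
$k_i$, and $\fP \in I_i$. If $f = 1$, then $N\fP = \fp$, whereas
$N(I_1I_2I_3) \subseteq I_k^2$; hence $\fP \notin I_1I_2I_3$.

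By (\ref{Erel}), a triple $(\fa_1,\fa_2,\fa_3) \in \ker\mu$ satisfies
$\fa_i^2 = \fp^{m_i}$. As $I_K$ is torsion free, this identifies
$\ker\mu$ with the group of integer triples $(m_1,m_2,m_3)$ of sum $0$
in which $m_i$ is even unless $\fp$ ramifies in $k_i$. The subgroup
$\im\alpha$ consists of the triples with all $m_i$ even. Its index is
thus the number of subsets of even size of
$\{i : \fp \text{ ramifies in } k_i\}$. For $e = 1, 2, 4$ this set has
$0, 2, 3$ elements, so the index is $e$. \qed

\subsection*{Proof of Proposition \ref{P3}}
We use three basic theorems of class field theory
\cite[Ch.~VI and VII]{CF}.
\begin{enumerate}
\item[(a)] Local reciprocity:
  $D_\fp = k_\fp^\times/N_{K_\fP/k_\fp}K_\fP^\times$ is isomorphic to
  $\Gal(K_\fP/k_\fp)$; so it has order $n_\fp$ and is killed by $2$.
  If $\fp$ is finite and unramified, every unit of $k_\fp$ is the norm
  of a unit of $K_\fP$.
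\item[(b)] Global reciprocity: the idele class groups satisfy
  $(C_k : NC_K) = 4$.
\item[(c)] Hasse's norm theorem: an element of $k^\times$ that is
  everywhere a local norm for the quadratic extension $k_i/k$ lies in
  $N_ik_i^\times$.
\end{enumerate}
We claim that the norm and the natural maps give an exact sequence
\begin{equation}\label{Eseq}
  1 \lra U_K/U_1U_2U_3 \overset{N}{\lra} U_k/U_k^2 \lra
  \prod_{\fp \in S} D_\fp \lra C_k/NC_K \lra 1.
\end{equation}
The maps are well defined because $NU_i \subseteq U_k^2$ and
$D_\fp^2 = 1$. By Dirichlet's $S$-unit theorem, (a) and (b), the last
three groups have orders $2^{\#S}$, $\prod n_\fp$ and $4$. So the
proposition follows from the claim. To prove it, we first note that
$S$-units behave like field elements.

\begin{lemma}\label{L1}
Let $L/F$ be a quadratic extension with
$k \subseteq F \subset L \subseteq K$ and group $\{1,g\}$.
\begin{enumerate}
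\item[(i)] If $u \in U_L$ and $u^{1+g} = 1$, then $u = y^{1-g}$ for
  some $y \in U_L$.
\item[(ii)] If $u \in U_F$ is a norm from $L^\times$, then
  $u = y^{1+g}$ for some $y \in U_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the choice of $S$, the groups $L^\times/U_L$ and $F^\times/U_F$ are
free on the primes not above $S$, and these primes are unramified in
$L/F$. Hence an element of $L^\times/U_L$ fixed by $g$ comes from
$F^\times$. Since $g$ permutes the basis, an element killed by $1+g$
is a $(1-g)$-th power.

In (i), Hilbert's Theorem 90 gives $u = z^{1-g}$ with $z \in L^\times$.
The class of $z$ is fixed by $g$, so $z = yt$ with $y \in U_L$ and
$t \in F^\times$. In (ii), write $u = z^{1+g}$. The class of $z$ is
killed by $1+g$, so $z = yt^{1-g}$ with $y \in U_L$ and
$t \in L^\times$. In both cases $y$ has the required property.
\end{proof}

\subsubsection*{Injectivity of $N$}
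Let $x \in U_K$ and $Nx = a^2$ with $a \in U_k$. Then
$a/x^{1+\sigma} \in U_1$ has norm $1$ in $k_1/k$, so it equals
$y^{1-\tau}$ with $y \in U_1$. It follows that
$(xy)^{1+\sigma} = ay^{1+\tau} \in k$. Therefore $u = (xy)^{1-\tau}$
satisfies $u^\sigma = u^\tau = u^{-1}$; that is, $u$ lies in $U_3$ and
has norm $1$ in $k_3/k$. Write $u = z^{1-\tau}$ with $z \in U_3$. Then
$xy/z$ is fixed by $\tau$ and so lies in $U_2$, whence
$x \in U_1U_2U_3$. (For fields, the last step is a known biquadratic
form of Hilbert's Theorem 90; compare \cite{DMSS}.)

\subsubsection*{Exactness at $U_k/U_k^2$}
Global norms are local norms. Conversely, let $a \in U_k$ be a local
norm from $K$ at every $\fp \in S$. By (a) it is one at every place,
and then it is also everywhere a local norm from $k_1$ and from $k_2$.
By (c) and Lemma \ref{L1}(ii) we have $a = N_1b_1 = N_2b_2$ with
$b_i \in U_i$. We now carry out for $S$-units a computation of Kubota
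\cite[Hilfssatz 14]{Kub1} that is also used in \cite{Lem}. Since
$(b_1/b_2)^{1+\sigma\tau} = 1$, there is an $x \in U_K$ with
$x^{1-\sigma\tau} = b_1/b_2$. Applying $1+\sigma$ gives
$$ x^{(1+\sigma)(1-\tau)} = b_1^2/a = b_1^{1-\tau}. $$
Thus $c = x^{1+\sigma}/b_1 \in U_1$ is fixed by $\tau$ and lies in
$U_k$, and $Nx = (b_1c)^{1+\tau} = ac^2$.

\subsubsection*{Exactness at the last two terms}
Let $J_F$ be the group of ideles of $F$ that are units at the places
not above $S$. The choice of $S$ gives $C_F = J_F/U_F$, hence
$C_k/NC_K = J_k/(U_k \cdot NJ_K)$. By (a) we have
$J_k/NJ_K = \prod_{\fp \in S} D_\fp$. So $C_k/NC_K$ is the cokernel of
$U_k \to \prod_{\fp \in S} D_\fp$.

This proves (\ref{Eseq}), and with it Proposition \ref{P3} and
Theorem \ref{T1}. \qed

\section{The Analytic Route}\label{S3}
The set $S$ and Proposition \ref{P3} can be traded for the analytic
class number formula. The method is that of Brauer and Kuroda, and
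(\ref{Ereg}) below is close in spirit to de Smit's formula
\cite[Thm.~2.2]{dS1}. The point is that Propositions \ref{P1} and
\ref{P2} already contain the index computations it needs.

For positive numbers $c_F$ put $[c] = c_Kc_k^2/c_1c_2c_3$. Let $R_F$
be the regulator of $F$ and $w_F$ the number of its roots of unity.
We have $\zeta_K\zeta_k^2 = \zeta_1\zeta_2\zeta_3$, and the leading
coefficient of $\zeta_F$ at $s = 0$ is $-h_FR_F/w_F$
\cite[Ch.~I]{Tat}. Hence $[R/w] = 1/[h]$.

Put $A_F = E_F \times 2^\Z \subset F^\times$, and let
$B = \bigoplus_{\fp \mid \infty} I(\fp)$, written additively. The
complex of the constant system $2^\Z$ is exact, so Propositions
\ref{P1} and \ref{P2} give $\chi(A) = 2^{-v}q(K)$ and
$\chi(B) = 2^{\kappa+1-d}$. The groups $A_F$ and $B_F$ have the same
rank $r_F$. Let $\ell : A \to \R \otimes B$ be any morphism of systems
whose five determinants, taken with respect to bases of
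$A_F/\text{torsion}$ and $B_F$, are nonzero. Then
\begin{equation}\label{Ereg}
  \chi(B) = \chi(A) \cdot \bigl[\,|\det \ell\,|/w\,\bigr].
\end{equation}
Indeed, if $\ell(A) \subseteq B$, this is the multiplicativity of
$\chi$, because $\ell_F : A_F \to B_F$ has kernel of order $w_F$ and
cokernel of order $|\det \ell_F|$. Multiplying $\ell$ by a positive
integer does not change the right side, since the finiteness of the
homology of $B$ forces $r_K + 2r_k = r_1+r_2+r_3$. So (\ref{Ereg})
holds for rational $\ell$. The morphisms $\ell$ are the real solutions
of homogeneous linear equations with integer coefficients. The
rational ones are therefore dense, and (\ref{Ereg}) follows by
continuity.

Now take $\ell_F(x) = \sum_{\fP \mid \infty} \log \|x\|_\fP \cdot \fP$,
where $\|\cdot\|_\fP$ is the usual absolute value at a real place and
its square at a complex place. These maps form a morphism of systems.
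The coordinates of $\ell_F(x)$ have sum $0$ for $x \in E_F$ and sum
$(F:\Q)\log 2$ for $x = 2$, so
$|\det \ell_F| = (F:\Q)\, R_F \log 2$. Since $[(F:\Q)] = \frac12$ and
constant factors cancel, (\ref{Ereg}) becomes
$$ 2^{\kappa+1-d} = 2^{-v-1} q(K)/[h], $$
which is Theorem \ref{T1} again.

\begin{thebibliography}{99}

\bibitem{Bar} A. Bartel,
{\em On Brauer--Kuroda type relations of $S$-class numbers in dihedral
extensions}, J. Reine Angew. Math. {\bf 668} (2012), 211--244

\bibitem{Bra} R. Brauer,
{\em Beziehungen zwischen Klassenzahlen von Teilk\"orpern eines
galoisschen K\"orpers}, Math. Nachr. {\bf 4} (1951), 158--174

\bibitem{Cap} L. Caputo,
{\em An algebraic proof of Brauer's class number formula},
arXiv:2505.01349

\bibitem{CF} J. W. S. Cassels, A. Fr\"ohlich (eds.),
{\em Algebraic Number Theory}, Academic Press, 1967

\bibitem{DMSS} R. Dwilewicz, J. Min\'a\v{c}, A. Schultz, J. Swallow,
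{\em Hilbert 90 for biquadratic extensions},
Amer. Math. Monthly {\bf 114} (2007), 577--587

\bibitem{Kub1} T. Kubota,
{\em \"Uber die Beziehung der Klassenzahlen der Unterk\"orper des
bizyklischen biquadratischen Zahlk\"orpers},
Nagoya Math. J. {\bf 6} (1953), 119--127

\bibitem{Kub2} T. Kubota,
{\em \"Uber den bizyklischen biquadratischen Zahlk\"orper},
Nagoya Math. J. {\bf 10} (1956), 65--85

\bibitem{Kur} S. Kuroda,
{\em \"Uber die Klassenzahlen algebraischer Zahlk\"orper},
Nagoya Math. J. {\bf 1} (1950), 1--10

\bibitem{Lem} F. Lemmermeyer,
{\em Kuroda's class number formula},
Acta Arith. {\bf 66} (1994), 245--260; arXiv:2607.27034

\bibitem{dS1} B. de Smit,
{\em Brauer--Kuroda relations for $S$-class numbers},
Acta Arith. {\bf 98} (2001), 133--146

\bibitem{dS2} B. de Smit,
{\em An algebraic proof of Brauer's class number relations},
manuscript, 2002

\bibitem{Tat} J. Tate,
{\em Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$},
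Birkh\"auser, 1984

\bibitem{Wal} C. D. Walter,
{\em Kuroda's class number relation},
Acta Arith. {\bf 35} (1979), 41--51

\end{thebibliography}

\end{document}
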